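\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
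\numberwithin{equation}{section}

\begin{document}

\title{\sffamily A Short Convergence Proof for Extrapolated\\
Block-Iterative Best Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract.}
Combettes and Woodstock devised a block-iterative algorithm which
computes the projection onto a countable intersection of closed convex
sets in a Hilbert space and uses the affine sets among them to
extrapolate. We derive its strong convergence from one two-sided
inequality. The outer terms of this inequality show that the solution
is never cut off, and its middle term dominates all the residuals. No
auxiliary operator is constructed and no earlier convergence result is
used. The argument also shows that the original statement needs a
proviso on the activation of the affine sets, which we give in
necessary and sufficient form. The convergence result for prescribed
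proximal points follows.

\section{Introduction}
\label{sec:1}

Let $\HH$ be a real Hilbert space. In \cite{CW}, the reconstruction of
a function in $\HH$ from convex constraints and nonlinear observations
is reduced to the following best approximation problem.

\begin{problem}
\label{prob:1}
Given $x_0\in\HH$ and an at most countable family $(C_i)_{i\in I}$ of
closed convex subsets of $\HH$ such that
$C=\bigcap_{i\in I}C_i\neq\varnothing$,
\begin{equation}
\text{minimize}\;\;\|x-x_0\|\quad\text{subject to}\quad x\in C.
\end{equation}
\end{problem}

For finitely many sets, Haugazeau \cite{Haug68} solved
Problem~\ref{prob:1} by visiting the sets cyclically and projecting
$x_0$, at each step, onto an intersection of two half-spaces which
contains $C$. Pierra \cite{Pier76} gave a parallel method with
extrapolated steps, and block-iterative methods followed in
\cite{Sico00}. Combettes and Woodstock \cite[Algorithm~3.9]{CW}
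combined these with the affine extrapolation technique of Bauschke,
Combettes, and Kruk \cite{Numa06}. Their main result,
\cite[Theorem~3.11]{CW}, is the strong convergence of the resulting
iterates to the solution.

The proof in \cite{CW} builds four auxiliary mappings on $\HH$ at each
iteration. It invokes \cite[Proposition~2.4]{Else01} and
\cite[Theorem~2.8]{Numa06} to show that two of them are firmly
quasinonexpansive and to identify their fixed points, and it then
matches their parameters with those of the algorithm. Next, it applies
an adaptation of the weak-to-strong convergence principle of
\cite{Moor01}. This gives an estimate on an aggregated residual, and
the passage from there to the individual constraints is delegated to
the proof of \cite[Theorem~3.3(vi)]{Numa06}. We know of no other proof.
The later abstract treatments of Haugazeau's method in
\cite[Section~4.3]{Acnu24} and \cite[Theorem~3.1]{Mada26} take the
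validity of the cuts and the feasibility of the weak cluster points as
hypotheses, and the random block method of \cite[Section~4]{Mada26} has
no affine extrapolation.

Our purpose is to show that both of these properties can be read off
the single inequality \eqref{e:key} below, which involves only the
vectors computed at the current iteration and one point of $C$. This
leads to a short proof from first principles.

One point in the statement of \cite[Theorem~3.11]{CW} requires care.
Read literally, it allows an affine set to be activated solely through
arbitrarily weak operators, and convergence can then fail
(Example~\ref{ex:1}). Theorem~\ref{t:1} keeps the algorithm and the
hypotheses of \cite{CW} and identifies the missing proviso. This
proviso holds automatically when the affine sets are activated by their
projectors. It is also necessary, so that the conclusion of
\cite[Theorem~3.11]{CW} is proved here in every instance in which it is
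true.

Section~\ref{sec:2} contains the algorithm and the convergence proof.
Prescribed proximal points are treated in Section~\ref{sec:3}.

\medskip
\noindent{\bfseries Notation.}
We write $\scal{\cdot}{\cdot}$ for the scalar product, $\to$ and
$\weakly$ for strong and weak convergence, $\proj_D$ for the projector
onto a nonempty closed convex set $D$, and $\Fix T$ for the fixed point
set of $T\colon\HH\to\HH$. For $u$ and $v$ in $\HH$, set
$H(u,v)=\menge{w\in\HH}{\scal{w-v}{u-v}\leq 0}$. Expanding the scalar
product gives
\begin{equation}
\label{e:H}
\begin{aligned}
w\in H(u,v)\;&\Leftrightarrow\;\|v-u\|^2\leq\scal{w-u}{v-u}\\
&\Leftrightarrow\;\|v-u\|^2+\|w-v\|^2\leq\|w-u\|^2.
\end{aligned}
\end{equation}
The class $\mathfrak T$ of firmly quasinonexpansive operators consists
of those $T\colon\HH\to\HH$ such that $(\forall u\in\HH)$
$\Fix T\subset H(u,Tu)$. We use only the following textbook facts
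\cite[Chapters~2 and~3]{Livre1}. For every $u\in\HH$, we have
$D\subset H(u,\proj_Du)$ and, if $D$ is affine,
$u-\proj_Du\perp D-D$. Bounded sequences have weakly convergent
subsequences, and closed convex sets are weakly closed.

\section{Convergence of the block-iterative extrapolated algorithm}
\label{sec:2}

We first recall the method.

\begin{algorithm}[{\cite[Algorithm~3.9]{CW}}]
\label{algo:1}
In Problem~\ref{prob:1}, let $\varnothing\neq I'\subset I$ be such that
the sets $(C_i)_{i\in I'}$ are affine subspaces (one may always add
$\HH$ to the family), and let $\varepsilon\in\left]0,1\right[$. Iterate
\begin{equation}
\label{e:algo}
\begin{array}{l}
\text{for}\;n=0,1,\ldots\\
\left\lfloor
\begin{array}{l}
\text{choose}\;\ii(n)\in I'\;\text{and a nonempty finite set}\;
I_n\subset I\\
z_n=\proj_{C_{\ii(n)}}x_n\\
\text{for every}\;i\in I_n\\
\left\lfloor
\begin{array}{l}
\text{choose}\;T_{i,n}\in\mathfrak T\;\text{with}\;\Fix T_{i,n}=C_i\\
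a_{i,n}=T_{i,n}z_n,\quad\theta_{i,n}=\|a_{i,n}-z_n\|^2
\end{array}
\right.\\
\text{choose}\;j_n\in I_n\;\text{with}\;
\theta_{j_n,n}=\max_{i\in I_n}\theta_{i,n}\\
\text{choose}\;(\omega_{i,n})_{i\in I_n}\;\text{in}\;[0,1]\;
\text{with}\;\sum_{i\in I_n}\omega_{i,n}=1\;\text{and}\;
\omega_{j_n,n}\geq\varepsilon\\
\theta_n=\sum_{i\in I_n}\omega_{i,n}\theta_{i,n}\\
\text{if}\;\theta_n=0\\
\left\lfloor
\begin{array}{l}
y_n=0,\quad\lambda_n=1
\end{array}
\right.\\
\text{else}\\
\left\lfloor
\begin{array}{l}
d_n=\sum_{i\in I_n}\omega_{i,n}a_{i,n},\quad
y_n=\proj_{C_{\ii(n)}}d_n-z_n\\
\text{choose}\;\lambda_n\in
\big[\varepsilon\theta_n/\|d_n-z_n\|^2,\,\theta_n/\|y_n\|^2\big]
\end{array}
\right.\\
t_n=z_n+\lambda_ny_n\\
x_{n+1}=\proj_{D_n}x_0,\quad\text{where}\quad
D_n=H(x_0,x_n)\cap H(x_n,t_n).
\end{array}
\right.
\end{array}
\end{equation}
\end{algorithm}

In \cite{CW}, the last projection is denoted by $Q(x_0,x_n,t_n)$. Its
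closed form will not be needed. The analysis rests on the following
estimate.

\begin{lemma}
\label{l:1}
Let $c\in C$, let $n\in\NN$, and suppose that Algorithm~\ref{algo:1}
has produced $x_n$. Then $t_n$ is well defined,
$\lambda_n\geq\varepsilon$, and
\begin{equation}
\label{e:key}
\|t_n-x_n\|^2\leq\|z_n-x_n\|^2+\lambda_n\theta_n
\leq\scal{c-x_n}{t_n-x_n}.
\end{equation}
\end{lemma}
\begin{proof}
The vector subspace $V=C_{\ii(n)}-C_{\ii(n)}$ contains $c-z_n$ and
$y_n$, and it is orthogonal to $z_n-x_n$. Suppose that $\theta_n>0$.
Then $y_n=\proj_V(d_n-z_n)$. For every $i\in I_n$, we have
$c\in H(z_n,a_{i,n})$, that is,
$\theta_{i,n}\leq\scal{c-z_n}{a_{i,n}-z_n}$. Averaging these
inequalities and using the convexity of $\|\cdot\|^2$, we get
\begin{equation}
\label{e:av}
\|y_n\|^2\leq\|d_n-z_n\|^2\leq\theta_n
\leq\scal{c-z_n}{d_n-z_n}=\scal{c-z_n}{y_n}.
\end{equation}
Hence $y_n\neq 0$, the range of $\lambda_n$ is a nonempty subinterval
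of $\left[\varepsilon,+\infty\right[$, and
\begin{equation}
\label{e:V}
\|\lambda_ny_n\|^2\leq\lambda_n\theta_n\leq\scal{c-z_n}{\lambda_ny_n}.
\end{equation}
If $\theta_n=0$, then \eqref{e:V} is trivial. Now add $\|z_n-x_n\|^2$
to each term of \eqref{e:V}. Since the decompositions
$t_n-x_n=(z_n-x_n)+\lambda_ny_n$ and $c-x_n=(z_n-x_n)+(c-z_n)$ are
along $V^\perp\oplus V$, the result is \eqref{e:key}.
\end{proof}

The next property is the one imposed in \cite[Theorem~3.11]{CW}. We
borrow its name from \cite{BB96}.

\begin{definition}
\label{d:1}
In a run of Algorithm~\ref{algo:1}, an index $i\in I$ is
\emph{focusing} if, whenever $x\in\HH$ and $(r_n)_{n\in\NN}$ is
strictly increasing in $\NN$,
\begin{equation}
\label{e:fc}
\Big[\,i\in\bigcap_{n\in\NN}I_{r_n},\;\;z_{r_n}\weakly x,\;\;
\text{and}\;\;a_{i,r_n}-z_{r_n}\to 0\,\Big]
\quad\Rightarrow\quad x\in C_i.
\end{equation}
\end{definition}

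We can now prove the convergence theorem. Conditions \ref{t:a} and
\ref{t:b} are those of \cite[Theorem~3.11]{CW}, and \ref{t:c} is the
proviso announced in Section~\ref{sec:1}.

\begin{theorem}
\label{t:1}
Algorithm~\ref{algo:1} generates a well-defined sequence
$(x_n)_{n\in\NN}$. Assume the following:
\begin{enumerate}[label={\rm[\alph*]}]
\item
\label{t:a}
For every $i\in I$, there is an integer $M_i\geq 1$ such that
$(\forall n\in\NN)$
$i\in\bigcup_{l=n}^{n+M_i-1}(\{\ii(l)\}\cup I_l)$.
\item
\label{t:b}
Every $i\in I\smallsetminus I'$ is focusing.
\end{enumerate}
Then $x_n\to\proj_Cx_0$ if and only if
\begin{enumerate}[label={\rm[\alph*]},start=3]
\item
\label{t:c}
every $i\in I'$ has at least one of the following properties:
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item
\label{c:1}
$T_{i,n}=\proj_{C_i}$ for every $n\in\NN$ such that $i\in I_n$.
\item
\label{c:2}
$M_i$ can be chosen so that $(\forall n\in\NN)$
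$i\in\{\ii(n),\ldots,\ii(n+M_i-1)\}$.
\item
\label{c:3}
$i$ is focusing.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Set $c=\proj_Cx_0$ and $\rho=\|c-x_0\|$. Suppose that $x_n$ is defined
and that $c\in H(x_0,x_n)$, as is the case for $n=0$. By \eqref{e:H},
the outer terms of \eqref{e:key} give $c\in H(x_n,t_n)$. Thus
$c\in D_n$, so $x_{n+1}$ is defined and
$c\in D_n\subset H(x_0,x_{n+1})$. By induction, the whole sequence is
defined and
\begin{equation}
\label{e:inv}
(\forall n\in\NN)\quad c\in H(x_0,x_n),\quad\text{i.e.,}\quad
\|x_n-x_0\|^2+\|c-x_n\|^2\leq\rho^2.
\end{equation}
Since $x_{n+1}\in H(x_n,t_n)\cap H(x_0,x_n)$, \eqref{e:H} also yields
\begin{equation}
\label{e:tel}
\|t_n-x_n\|^2\leq\|x_{n+1}-x_n\|^2
\leq\|x_{n+1}-x_0\|^2-\|x_n-x_0\|^2,
\end{equation}
and therefore $\sum_{n\in\NN}\|x_{n+1}-x_n\|^2\leq\rho^2$. As
$\lambda_n\theta_n\geq\varepsilon^2\theta_{j_n,n}$, the second
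inequality in \eqref{e:key} and Cauchy--Schwarz now give
\begin{equation}
\label{e:res}
\|z_n-x_n\|^2+\varepsilon^2\max_{i\in I_n}\|a_{i,n}-z_n\|^2
\leq\|c-x_n\|\,\|t_n-x_n\|\leq\rho\|x_{n+1}-x_n\|\to 0.
\end{equation}

Suppose that \ref{t:c} holds. By \eqref{e:inv}, there are a subsequence
$(x_{k_n})_{n\in\NN}$ and a point $x\in\HH$ such that
$x_{k_n}\weakly x$ and $\|x_{k_n}-c\|\to\delta=\limsup\|x_n-c\|$. Fix
$i\in I$. We claim that $x\in C_i$. Using \ref{t:a}, pick
$r_n\in\{k_n,\ldots,k_n+M_i-1\}$ such that
$i\in\{\ii(r_n)\}\cup I_{r_n}$, with $\ii(r_n)=i$ if \ref{c:2} holds.
Since $r_n-k_n$ is bounded and $x_{n+1}-x_n\to 0$, \eqref{e:res}
implies that $z_{r_n}\weakly x$. If $\ii(r_n)=i$ infinitely often, then
$z_{r_n}\in C_i$ infinitely often, and so $x\in C_i$. Otherwise,
\ref{c:2} fails and, after passing to a subsequence, $(r_n)_{n\in\NN}$
is strictly increasing and $i\in\bigcap_{n\in\NN}I_{r_n}$. Then
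$a_{i,r_n}-z_{r_n}\to 0$ by \eqref{e:res}. Either $i$ is focusing, or
\ref{c:1} holds and $C_i\ni a_{i,r_n}\weakly x$. In both cases,
$x\in C_i$.

Thus $x\in C\subset H(x_0,c)$. Since \eqref{e:inv} can be read as
$x_0\in H(c,x_n)$, we obtain
\begin{equation}
\label{e:end}
\delta^2=\lim\|x_{k_n}-c\|^2\leq\lim\scal{x_0-c}{x_{k_n}-c}
=\scal{x_0-c}{x-c}\leq 0,
\end{equation}
that is, $x_n\to c$. Conversely, if $x_n\to c$, then $z_n\to c\in C$ by
\eqref{e:res}, and every index is focusing.
\end{proof}

\begin{remark}
\label{r:1}
In \cite{CW}, the sets $(C_i)_{i\in I'}$ are singled out because their
projectors are available. Condition \ref{t:c} holds through \ref{c:1}
as soon as these projectors are used, and in particular if all the
blocks $I_n$ lie in $I\smallsetminus I'$. It holds through \ref{c:2}
if $I'$ is a singleton, as in \cite[Corollary~4.2 and Section~5]{CW}.
It does not, however, follow from \ref{t:a} and \ref{t:b}, as the next
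example shows.
\end{remark}

\begin{example}
\label{ex:1}
Take $\HH=\RR$, $I=I'=\{1,2\}$, $C_1=\RR$, $C_2=\{0\}$, and $x_0=2$.
For every $n\in\NN$, set $\xi_n=1+2^{-n}$, $\ii(n)=1$, $I_n=\{2\}$,
$T_{2,n}=(\xi_{n+1}/\xi_n)\Id$, and $\lambda_n=1$. Then
$T_{2,n}\in\mathfrak T$, $\Fix T_{2,n}=C_2$, \ref{t:a} holds with
$M_1=M_2=1$, and \ref{t:b} is vacuous. If $x_n=\xi_n$, then
$\theta_n=|y_n|^2>0$, so that $\lambda_n$ is admissible,
$t_n=\xi_{n+1}$, $D_n=\left]-\infty,\xi_{n+1}\right]$, and
$x_{n+1}=\xi_{n+1}$. Hence $x_n\to 1$, whereas $\proj_Cx_0=0$.
\end{example}

\begin{remark}
\label{r:2}
We comment on the origin and the scope of the argument.
\begin{enumerate}[label={\rm(\roman*)}]
\item
Several ingredients are known. Relations \eqref{e:inv} and
\eqref{e:tel} are the usual estimates for Haugazeau's method
\cite{Moor01,Sico00,Haug68}. The averaging in \eqref{e:av} underlies
the extrapolations of \cite{Else01,Pier76}, and the use of
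orthogonality to the affine set comes from \cite{Numa06,CW}. The
passage from $k_n$ to $r_n$ is standard for intermittent controls
\cite{BB96}, and the use of the scalar product in \eqref{e:end} is
familiar from the analysis of Halpern's iteration \cite{Witt92}.
\item
The simplification comes from working at the iterate itself and
retaining the middle term of \eqref{e:key}. Firm quasinonexpansiveness
of the composite operator built in \cite{CW} records only the
inequality between the outer terms, so the individual residuals must be
recovered afterwards by a separate argument. Here they are bounded at
once in \eqref{e:res}.
\item
The proof remains valid if $\lambda_n$ ranges over the larger interval
$[\varepsilon,\theta_n/\|y_n\|^2]$. Moreover, without any of
\ref{t:a}--\ref{t:c}, squaring and summing \eqref{e:res} gives
$\sum_{n\in\NN}\max_{i\in I_n}\|a_{i,n}-z_n\|^4
\leq(\rho/\varepsilon)^4$.
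\end{enumerate}
\end{remark}

\section{Application to prescribed proximal points}
\label{sec:3}

We close with the reconstruction problem which motivated
Algorithm~\ref{algo:1}.

\begin{problem}[{\cite[Problem~1.1]{CW}}]
\label{prob:2}
Let $x_0\in\HH$ and let $J$ and $K$ be disjoint and at most countable.
The data are closed convex sets $(C_j)_{j\in J}$ in $\HH$, points
$(p_k)_{k\in K}$ in $\HH$, and operators $(F_k)_{k\in K}$ from $\HH$ to
$\HH$ which are firmly nonexpansive, i.e.,
\begin{equation}
\label{e:firm}
(\forall u\in\HH)(\forall v\in\HH)\quad
\|F_ku-F_kv\|^2\leq\scal{u-v}{F_ku-F_kv}.
\end{equation}
Assuming that the constraints are consistent,
\begin{equation}
\text{minimize}\;\;\|x-x_0\|\quad\text{subject to}\quad
x\in\bigcap_{j\in J}C_j\quad\text{and}\quad
(\forall k\in K)\;\;F_kx=p_k.
\end{equation}
\end{problem}

The following is \cite[Proposition~4.1]{CW}, with the proviso
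\ref{t:c} made explicit.

\begin{proposition}
\label{p:1}
In Problem~\ref{prob:2}, set $I=J\cup K$ and, for every $k\in K$,
$C_k=\menge{x\in\HH}{F_kx=p_k}$ and $T_k=p_k+\Id-F_k$. Run
Algorithm~\ref{algo:1} with $I'\subset J$ and with $T_{k,n}=T_k$
whenever $k\in K\cap I_n$. Assume that \ref{t:a} and \ref{t:c} hold and
that every $j\in J\smallsetminus I'$ is focusing. Then the solution to
Problem~\ref{prob:2} is the strong limit of $(x_n)_{n\in\NN}$.
\end{proposition}
\begin{proof}
Let $k\in K$. Clearly, $\Fix T_k=C_k$. For $c\in C_k$ and $u\in\HH$, we
have $T_ku-u=F_kc-F_ku$, so \eqref{e:firm} and \eqref{e:H} give
$c\in H(u,T_ku)$. Thus $T_k\in\mathfrak T$. Since $u\in H(u,T_ku)$
forces $u\in C_k$, we also get $C_k=\bigcap_{u\in\HH}H(u,T_ku)$, which
is closed and convex. By Theorem~\ref{t:1}, it remains to check that
$k$ is focusing, and the usual demiclosedness argument does this. Under
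the premise of \eqref{e:fc} with $i=k$, we have $z_{r_n}\weakly x$ and
$F_kz_{r_n}\to p_k$. Hence \eqref{e:firm} yields
\begin{equation}
\|p_k-F_kx\|^2=\lim\|F_kz_{r_n}-F_kx\|^2
\leq\lim\scal{z_{r_n}-x}{F_kz_{r_n}-F_kx}=0,
\end{equation}
and $x\in C_k$.
\end{proof}

\end{document}
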